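# One Galerkin limit for the bulk–surface convective Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopf and Stange proved existence and regularity of weak solutions to a convective Cahn–Hilliard system with dynamic boundary conditions, for all coupling parameters $K,L\in[0,\infty]$. The two equations of the weak formulation can have different test spaces, so their proof uses a Galerkin limit followed by four singular limits. We give a short proof with a single limit. Only the phase field is discretized, and the evolution equation is kept exact. The argument is the same for all $K,L$, and two hypotheses of the original theorem become unnecessary.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$. Let $T>0$, $\alpha,\beta\in\mathbb R$ and $K,L\in[0,\infty]$. With the normalization of [1], the system is

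$$
\begin{aligned}
&\partial_t\phi+\operatorname{div}(\phi\mathbf v)=\operatorname{div}(m_\Omega(\phi)\nabla\mu)&&\text{in }\Omega,\\
&\partial_t\psi+\operatorname{div}_\Gamma(\psi\mathbf w)=\operatorname{div}_\Gamma(m_\Gamma(\psi)\nabla_\Gamma\theta)-\beta m_\Omega(\phi)\partial_{\mathbf n}\mu&&\text{on }\Gamma,\\
&L\,m_\Omega(\phi)\partial_{\mathbf n}\mu=\beta\theta-\mu&&\text{on }\Gamma,
\end{aligned}
$$

together with

$$
\begin{aligned}
&\mu=-\Delta\phi+F'(\phi)&&\text{in }\Omega,\\
&\theta=-\Delta_\Gamma\psi+G'(\psi)+\alpha\partial_{\mathbf n}\phi,\qquad K\partial_{\mathbf n}\phi=\alpha\psi-\phi&&\text{on }\Gamma.
\end{aligned}\tag{1}
$$

An infinite value of $K$ or $L$ means that the corresponding normal derivative vanishes. We always assume:

**(H1)** The mobilities $m_\Omega,m_\Gamma$ are continuous, bounded, and bounded below by some $m_*>0$.

**(H2)** The potentials $F,G\in C^1(\mathbb R)$ are nonnegative, with $|F'(s)|\le C(1+|s|^{p-1})$ and $|G'(s)|\le C(1+|s|^{q-1})$. Here $p,q\in[2,\infty)$, and $p\le6$ if $d=3$.

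Some statements also require:

**(H3)** $F,G\in C^2(\mathbb R)$, with $|F''(s)|\le C(1+|s|^{p-2})$ and $|G''(s)|\le C(1+|s|^{q-2})$.

### Notation

We work with pairs $z=(z_\Omega,z_\Gamma)$ and multiply them componentwise. Put
$$\mathcal L^r=L^r(\Omega)\times L^r(\Gamma),\qquad \mathcal H^j=H^j(\Omega)\times H^j(\Gamma),\qquad H=\mathcal H^0,$$
with the same symbols for vector fields. The norm of $\mathcal H^j$ is $\|\cdot\|_j$, and $(z,\eta)=\int_\Omega z_\Omega\cdot\eta_\Omega+\int_\Gamma z_\Gamma\cdot\eta_\Gamma$. Write
$$u=(\phi,\psi),\qquad \nu=(\mu,\theta),\qquad U=(\mathbf v,\mathbf w),\qquad Dz=(\nabla z_\Omega,\nabla_\Gamma z_\Gamma),$$
$$m(u)=(m_\Omega(\phi),m_\Gamma(\psi)),\qquad f(u)=(F'(\phi),G'(\psi)).$$

Let $\mathcal D_\gamma=\{z\in\mathcal H^1:z_\Omega=\gamma z_\Gamma\text{ on }\Gamma\}$. The two test spaces are
$$V=\begin{cases}\mathcal D_\alpha,&K=0,\\ \mathcal H^1,&K\in(0,\infty],\end{cases}\qquad W=\begin{cases}\mathcal D_\beta,&L=0,\\ \mathcal H^1,&L\in(0,\infty].\end{cases}$$
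The duality between $W'$ and $W$ is written $\langle\cdot,\cdot\rangle$. Set $h(r)=1/r$ for $0<r<\infty$ and $h(0)=h(\infty)=0$, and define

$$
\begin{aligned}
a(z,\eta)&=(Dz,D\eta)+h(K)\int_\Gamma(\alpha z_\Gamma-z_\Omega)(\alpha\eta_\Gamma-\eta_\Omega),\\
b_u(z,\zeta)&=(m(u)Dz,D\zeta)+h(L)\int_\Gamma(\beta z_\Gamma-z_\Omega)(\beta\zeta_\Gamma-\zeta_\Omega),\\
E(u)&=\tfrac12a(u,u)+\int_\Omega F(\phi)+\int_\Gamma G(\psi).
\end{aligned}
$$

The following is [1, Definition 3.1] in this notation.

**Definition.** A *weak solution* with data $u_0,U$ consists of
$$u\in C([0,T];H)\cap H^1(0,T;W')\cap L^\infty(0,T;V),\qquad \nu\in L^2(0,T;W),$$
such that $u(0)=u_0$ and, for almost every $t$,

$$\langle u',\zeta\rangle+b_u(\nu,\zeta)=(uU,D\zeta)\qquad\text{for all }\zeta\in W,\tag{2}$$

$$(\nu,\eta)=a(u,\eta)+(f(u),\eta)\qquad\text{for all }\eta\in V.\tag{3}$$

Moreover, for every $t\in[0,T]$,

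$$E(u(t))+\int_0^t b_u(\nu,\nu)\le E(u_0)+\int_0^t(uU,D\nu).\tag{4}$$

Finally, mass is conserved: $(u(t),e)=(u_0,e)$ for all $t$, where $e=(\beta,1)$ if $L<\infty$, and $e$ is each of $(1,0)$ and $(0,1)$ if $L=\infty$.

**Theorem 1.** Assume (H1) and (H2). Let $K,L\in[0,\infty]$, $u_0\in V$ and $U\in L^2(0,T;\mathcal L^3)$.

**(a)** A weak solution exists. If $K\in(0,\infty]$, every weak solution has $\nu\in L^4(0,T;H)$.

**(b)** Assume also that (H3) holds, that $\Omega$ is of class $C^k$ with $k\in\{2,3\}$, and that $p\le4$ if $d=3$. Then every weak solution has $u\in L^2(0,T;\mathcal H^k)$ and satisfies (1) almost everywhere. Furthermore,
$$u\in L^4(0,T;\mathcal H^2)\ \text{ if }K\in(0,\infty],\qquad u\in C([0,T];\mathcal H^1)\ \text{ if }L\in(0,\infty].$$

This contains every assertion of the main theorem of Knopf and Stange [1, Theorem 3.2]. Their companion result on uniqueness is treated in Section 6.

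## 2. Previous proofs and what is new

The obstacle is that $V$ and $W$ may differ. The energy estimate tests (2) with $\nu$ and (3) with $u'$, and the usual Galerkin scheme arranges this by placing both unknowns in the same finite-dimensional space.

Knopf and Stange [1] use that scheme, with bulk and surface eigenfunction bases, for $0<K,L<\infty$. They reach the remaining cases through the four limits $K\to0$, $K\to\infty$, $L\to0$ and $L\to\infty$. Each limit needs uniform estimates and a further passage to the limit in (2)–(4). To my knowledge, theirs is the simplest available proof of the full theorem.

Later work extends the theory to singular potentials [2, 3] and to a viscous version [4]. For a Navier–Stokes coupling with singular potentials, Stange [5] uses implicit time discretization for $K>0$, but still obtains $K=0$ by a singular limit.

Earlier, Garcke and Knopf [6] treated $K=0$, $L=\infty$ without convection by a gradient-flow method. Colli, Gilardi and Sprekels [7] treated Cahn–Hilliard systems with two different operators by Yosida approximation and time discretization. Their operators do not depend on the solution, and their potentials are semiconvex and coercive. Neither result covers Theorem 1.

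The present proof rests on two observations.

1. **Only $V$ needs to be discretized.** We replace $V$ by a finite-dimensional subspace and leave $W$ unchanged. The result is still an ordinary differential equation, and both energy tests are admissible. Since (2) holds exactly, it bounds $u'$ directly. No eigenfunctions, uniformly stable projections or approximate initial data are needed.
2. **One elementary inequality gives all the coercivity.** Lemma 2 makes the scheme solvable and bounds both $u$ and $\nu$. It replaces the bulk–surface Poincaré inequality, the coercivity assumption on the potentials, and the interpolation lemma used in [1].

Five limit passages thus become one. The proof also gives a slightly stronger theorem. It needs neither the condition $\alpha\beta|\Omega|+|\Gamma|\ne0$ nor the quadratic lower bounds on $F,G$ that [1] imposes for $K\in\{0,\infty\}$. It uses no divergence or tangency condition on $U$, and continuity in $\mathcal H^1$ requires only a $C^2$ boundary. The convergence of solutions as $K$ or $L$ varies, which [1] also establishes, is neither used nor reproved here.

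Several ingredients are classical. Lemma 2 is a form of Friedrichs' lemma. Inverting the mobility operator is the $H^{-1}$ viewpoint on the Cahn–Hilliard equation, used for instance in [6, 8]. Part (b) follows the strategy of [1], but we prove the bulk–surface elliptic estimate and the time continuity, for which [1] refers to [9] and [10].

## 3. Two lemmas

We first record some standard facts. The space $\mathcal H^1$ embeds compactly in $H$, and continuously in $\mathcal L^6$ and in $Z=L^p(\Omega)\times L^q(\Gamma)$. In particular,

$$\|zU\|_0\le C\|U\|_{\mathcal L^3}\|z\|_1.\tag{5}$$

The forms $a$ and $b_u$ are symmetric and bounded on $\mathcal H^1$, uniformly in $u$. We have
$$b_u(z,z)\ge m_*\|Dz\|_0^2,\qquad E(z)\ge\tfrac12\|Dz\|_0^2.$$
By (H2), the map $f:Z\to Z'$ is continuous and bounded on bounded sets. Hence $E\in C^1(V)$, and $E'$ is bounded on bounded sets. Equation (3) reads $(\nu,\eta)=E'(u)\eta$.

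Each $\mathcal D_\gamma$ is dense in $H$. Indeed, suppose $z\perp\mathcal D_\gamma$. Testing with $C_c^\infty(\Omega)\times\{0\}$ gives $z_\Omega=0$. By surjectivity of the trace, every element of $H^1(\Gamma)\subset H^{1/2}(\Gamma)$ is the second component of an element of $\mathcal D_\gamma$, so $z_\Gamma=0$ too. Thus $V$ and $W$ are dense in $H$, and $H$ embeds injectively in $W'$.

**Lemma 2.** There are $H$-orthogonal projections $P$ and $R$ onto finite-dimensional subspaces of $V$ and $W$, respectively, such that for all $z\in\mathcal H^1$,
$$\|z\|_1\le2\|Dz\|_0+2\|Pz\|_0,\qquad \|z\|_1\le2\|Dz\|_0+2\|Rz\|_0.$$

*Proof.* The unit ball of $\mathcal H^1$ is precompact in $H$. It is therefore covered by finitely many $H$-balls of radius $\frac12$ with centres in the dense subspace $V$. Let $P$ project onto the span of the centres. Then $\|z-Pz\|_0\le\frac12\|z\|_1$, so
$$\|z\|_1\le\|Dz\|_0+\|z\|_0\le\|Dz\|_0+\|Pz\|_0+\tfrac12\|z\|_1.$$
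The same argument with $W$ gives $R$. ∎

Note that $z$ need not lie in $V$ or $W$. We fix $P$ and $R$ from now on. Since their ranges are finite-dimensional,
$$\|Pz\|_1\le C\|Pz\|_0,\qquad \|Rz\|_1\le C\|Rz\|_0.$$

**Lemma 3.** For $u\in H$ and $\ell\in W'$ there is a unique $S_u\ell\in W$ with

$$b_u(S_u\ell,\zeta)+(S_u\ell,P\zeta)=\langle\ell,\zeta\rangle\qquad\text{for all }\zeta\in W.\tag{6}$$

The form $\langle\ell_1,S_u\ell_2\rangle$ is an equivalent inner product on $W'$. The map $(u,\ell)\mapsto S_u\ell$ is continuous from $H\times W'$ to $W$.

*Proof.* By Lemma 2, $b_u(z,\zeta)+(z,P\zeta)$ is an equivalent inner product on $W$, uniformly in $u$. The operator $S_u$ is its Riesz isomorphism, which proves the first two claims. Subtracting two instances of (6) gives
$$\|S_{\tilde u}\tilde\ell-S_u\ell\|_1\le C\|\tilde\ell-\ell\|_{W'}+C\|(m(\tilde u)-m(u))DS_u\ell\|_0.$$
As $\tilde u\to u$ in $H$, the uniformly bounded functions $m(\tilde u)$ converge to $m(u)$ in measure. The last term therefore tends to zero by dominated convergence. ∎

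## 4. Existence: proof of Theorem 1(a)

### Step 1. The approximation

Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots\subset V$ with dense union, such that $V_1$ contains $u_0$ and the range of $P$. We solve (2) and (3) with $V$ replaced by $V_n$ and with $W$ unchanged. The index $n$ on the solution is omitted until Step 3.

For $u\in V_n$, define $\ell(t,u)\in W'$ by
$$\langle\ell(t,u),\zeta\rangle=(uU(t),D\zeta)+E'(u)P\zeta.$$
Consider the following initial value problem in $V_n$:

$$(S_uu',\eta)=(S_u\ell(t,u),\eta)-E'(u)\eta\quad\text{for all }\eta\in V_n,\qquad u(0)=u_0.\tag{7}$$

Let $(e_i)$ be a basis of $V_n$. By Lemma 3 and the injectivity of $H\to W'$, the matrix with entries $(S_ue_i,e_j)$ is positive definite and continuous in $u$. So (7) has the form $u'=\Phi(t,u)$. The function $\Phi$ is measurable in $t$, continuous in $u$, and bounded by a multiple of $1+\|U(t)\|_{\mathcal L^3}$ on each bounded subset of $V_n$. Carathéodory's theorem [11, §I.5] gives an absolutely continuous local solution, which can be continued as long as it stays bounded.

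Put
$$\nu=S_u\big(\ell(t,u)-u'\big)\in W.$$
Then (7) says exactly that (3) holds for $\eta\in V_n$. By (6), for all $\zeta\in W$,
$$b_u(\nu,\zeta)+(\nu,P\zeta)=(uU,D\zeta)+E'(u)P\zeta-(u',\zeta).$$
Since $P\zeta\in V_n$, the two terms containing $P\zeta$ cancel. Hence (2) holds for every $\zeta\in W$.

### Step 2. The estimate

In this step, constants are independent of $n$. Testing (2) with $\nu\in W$ and (3) with $u'\in V_n$ gives

$$\frac d{dt}E(u)+b_u(\nu,\nu)=(uU,D\nu).\tag{8}$$

Testing (2) with $Ru\in W$ gives
$$\frac12\frac d{dt}\|Ru\|_0^2=-b_u(\nu,Ru)+(uU,DRu).$$
Let $y=E(u)+\frac12\|Ru\|_0^2$. Lemma 2 shows that $\|u\|_1^2\le16y$. Add the two identities, and use (5), the bound $\|Ru\|_1\le C\|u\|_0$ and Young's inequality. This gives
$$y'+\tfrac12b_u(\nu,\nu)\le C\big(1+\|U\|_{\mathcal L^3}^2\big)\,y.$$
By Gronwall's lemma, the solution exists on $[0,T]$, and
$$\max_{[0,T]}\|u\|_1^2+\int_0^T\|D\nu\|_0^2\le C.$$

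Next, test (3) with $P\nu\in V_n$:
$$\|P\nu\|_0^2=E'(u)P\nu\le C\|P\nu\|_1\le C\|P\nu\|_0.$$
Thus $\|P\nu\|_0\le C$, and Lemma 2 bounds $\nu$ in $L^2(0,T;W)$. Equation (2) and the bound (5) then control $u'$. Altogether,

$$\max_{[0,T]}\|u\|_1+\|\nu\|_{L^2(0,T;W)}+\|u'\|_{L^2(0,T;W')}\le C.\tag{9}$$

### Step 3. The limit

Since $V\Subset H\hookrightarrow W'$, bounded subsets of $L^\infty(0,T;V)\cap H^1(0,T;W')$ are precompact in $C([0,T];H)$. This is the Aubin–Lions–Simon lemma [12, Corollary 4]. By (9), along a subsequence,
$$u_n\to u\ \text{ in }C([0,T];H),\qquad u_n'\rightharpoonup u'\ \text{ in }L^2(0,T;W'),\qquad \nu_n\rightharpoonup\nu\ \text{ in }L^2(0,T;W).$$
It also follows from (9) that $u_n(t)\rightharpoonup u(t)$ in $V$ for every $t$. In particular, $u\in L^\infty(0,T;V)$ and $u(0)=u_0$. There are three nonlinear terms to consider.

*Potentials.* For each $t$, the sequence $f(u_n(t))$ is bounded in $Z'=L^{p'}(\Omega)\times L^{q'}(\Gamma)$ and converges to $f(u(t))$ in measure. Since $p',q'>1$, it converges weakly in $Z'$. Hence, for each $\eta\in V$, we have $E'(u_n)\eta\to E'(u)\eta$ pointwise and boundedly on $[0,T]$.

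*Mobilities.* Let $s\in\{\frac12,1\}$. By dominated convergence, $m(u_n)^s\xi\to m(u)^s\xi$ in $L^2(0,T;H)$ for every $\xi$ in that space. Therefore

$$m(u_n)^sD\nu_n\rightharpoonup m(u)^sD\nu\quad\text{in }L^2(0,T;H).\tag{10}$$

*Convection.* For $\lambda>0$, (5) and (9) give
$$\|(u_n-u)U\|_{L^2(0,T;H)}\le\lambda\|u_n-u\|_{L^2(0,T;H)}+C\|U\mathbf 1_{\{|U|>\lambda\}}\|_{L^2(0,T;\mathcal L^3)}.$$
Letting $n\to\infty$ and then $\lambda\to\infty$, we obtain

$$u_nU\to uU\quad\text{strongly in }L^2(0,T;H).\tag{11}$$

For fixed $\zeta\in W$ and $\eta\in\bigcup_jV_j$, every term of (2) and (3) now converges weakly in $L^2(0,T)$. By density and separability, the limit satisfies (2) and (3) for almost every $t$ and all test functions.

To obtain (4), integrate (8) over $(0,t)$, for any $t\in[0,T]$:
$$E(u_n(t))+\int_0^tb_{u_n}(\nu_n,\nu_n)=E(u_0)+\int_0^t(u_nU,D\nu_n).$$
The right side converges by (11). On the left, apply Fatou's lemma to the potentials and weak lower semicontinuity to the quadratic terms, using (10) with $s=\frac12$. This proves (4) for every $t$.

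Mass conservation follows from (2) with $\zeta=e$, because $e\in W$, $De=0$ and $b_u(\cdot,e)=0$. So $(u,\nu)$ is a weak solution.

Finally, let $K\in(0,\infty]$, so that $W\subset V$. For any weak solution we may take $\eta=\nu$ in (3), which gives $\|\nu\|_0^2=E'(u)\nu\le C\|\nu\|_1$. Hence $\nu\in L^4(0,T;H)$. ∎

## 5. Regularity: proof of Theorem 1(b)

Let $\Omega$ be of class $C^k$, $k\in\{2,3\}$. We use two textbook facts about scalar Laplacians, each with its corresponding norm estimate.

**(E1)** Let $\phi\in H^1(\Omega)$ and $\Delta\phi\in H^{k-2}(\Omega)$. If $\phi|_\Gamma\in H^{k-1/2}(\Gamma)$ or $\partial_{\mathbf n}\phi\in H^{k-3/2}(\Gamma)$, then $\phi\in H^k(\Omega)$. See [13, Theorem 4.18].

**(E2)** Let $\psi\in H^1(\Gamma)$ and $\Delta_\Gamma\psi\in H^{s-2}(\Gamma)$, where $1\le s\le k$. Then $\psi\in H^s(\Gamma)$. For integer $s$ this is interior regularity in charts. The other values follow by interpolation of $(1-\Delta_\Gamma)^{-1}$.

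**Lemma 4** (cf. [9, Theorem 3.3]). Suppose $u=(\phi,\psi)\in V$ and $g\in\mathcal H^{k-2}$ satisfy

$$a(u,\eta)=(g,\eta)\qquad\text{for all }\eta\in V.\tag{12}$$

Then $\|u\|_k\le C(\|g\|_{k-2}+\|u\|_1)$, and almost everywhere
$$-\Delta\phi=g_\Omega,\qquad -\Delta_\Gamma\psi+\alpha\partial_{\mathbf n}\phi=g_\Gamma,\qquad K\partial_{\mathbf n}\phi=\alpha\psi-\phi.$$

*Proof.* Testing with $C_c^\infty(\Omega)\times\{0\}$ gives the first equation. Green's formula then defines $\partial_{\mathbf n}\phi\in H^{-1/2}(\Gamma)$. Testing with $\mathcal D_\alpha\subset V$ gives the second equation in $H^{-1}(\Gamma)$. If $K=0$, we have the Dirichlet condition $\phi|_\Gamma=\alpha\psi$. Otherwise, testing with $H^1(\Omega)\times\{0\}$ gives the Neumann condition $\partial_{\mathbf n}\phi=h(K)(\alpha\psi-\phi)$.

By treating $k=2$ first, we may assume $u\in\mathcal H^{k-1}$. Then $\partial_{\mathbf n}\phi\in H^{k-5/2}(\Gamma)$, and (E2) gives $\psi\in H^{k-1/2}(\Gamma)$. The Dirichlet datum now lies in $H^{k-1/2}(\Gamma)$, and the Neumann datum lies in $H^{k-3/2}(\Gamma)$. In either case (E1) gives $\phi\in H^k(\Omega)$. Consequently $\partial_{\mathbf n}\phi\in H^{k-2}(\Gamma)$, and (E2) gives $\psi\in H^k(\Gamma)$. The norm estimate follows along the same chain. ∎

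**Spatial regularity.** Let $(u,\nu)$ be a weak solution. By (3), equation (12) holds for almost every $t$ with $g=\nu-f(u)$.

If $d=3$, the assumption $p\le4$ gives $2(p-1)\le6$ and $3(p-2)\le6$. On $\Gamma$, and on $\Omega$ when $d=2$, the space $H^1$ embeds in every $L^r$ with $r<\infty$. Writing $f'(u)=(F''(\phi),G''(\psi))$, we therefore have
$$\|f(u)\|_0+\|f'(u)\|_{\mathcal L^3}\le C$$
uniformly in time. Lemma 4 with $k=2$ yields (1) and
$$\|u\|_2\le C(1+\|\nu\|_0).$$
Thus $u\in L^2(0,T;\mathcal H^2)$. If $K\in(0,\infty]$, part (a) gives $u\in L^4(0,T;\mathcal H^2)$.

Since $\mathcal H^2\subset\mathcal L^\infty$, the chain rule applies to $f(u)$, and
$$\|D(f(u))\|_0\le C\|f'(u)\|_{\mathcal L^3}\|Du\|_{\mathcal L^6}\le C\|u\|_2.$$
Hence $g\in L^2(0,T;\mathcal H^1)$. If $k=3$, Lemma 4 gives $u\in L^2(0,T;\mathcal H^3)$.

**Continuity in time.** Let $L\in(0,\infty]$. Then $W=\mathcal H^1$, so $g\in L^2(0,T;W)$. We use the classical mollification argument of Lions–Magenes type, as in [10].

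Extend $u$ and $g$ to even, $2T$-periodic functions of time. The extension of $u$ lies in $H^1_{\rm loc}(\mathbb R;W')\cap C(\mathbb R;H)$. The time mollifications $u_\varepsilon,g_\varepsilon$ still satisfy the linear relation (12). For the smooth $V$-valued function $z=u_\varepsilon-u_\delta$, we get
$$\frac d{dt}a(z,z)=2a(z,z')=2\langle z',g_\varepsilon-g_\delta\rangle.$$
Therefore
$$\max_{[0,T]}a(z,z)\le\frac1T\int_0^Ta(z,z)+2\|z'\|_{L^2(0,T;W')}\|g_\varepsilon-g_\delta\|_{L^2(0,T;W)}.$$
The right side tends to zero as $\varepsilon,\delta\to0$. Also $u_\varepsilon\to u$ in $C([0,T];H)$, and $\|z\|_1^2\le a(z,z)+\|z\|_0^2$. So $(u_\varepsilon)$ is Cauchy in $C([0,T];\mathcal H^1)$, and its limit $u$ belongs to that space. This completes the proof of Theorem 1. ∎

## 6. Uniqueness

Lemma 3 also gives a short proof of continuous dependence. The two solutions need not have the same mass.

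**Theorem 5.** Assume (H1)–(H3), with constant mobilities and with $p<6$ if $d=3$. Then $S=S_u$ is independent of $u$, and $\|\ell\|_*^2=\langle\ell,S\ell\rangle$ defines an equivalent norm on $W'$.

Let $(u_i,\nu_i)$, $i=1,2$, be weak solutions with velocities $U_i\in L^2(0,T;\mathcal L^3)$. Put $u=u_2-u_1$ and $U=U_2-U_1$. Then, for all $t\in[0,T]$,
$$\|u(t)\|_*^2\le e^{\Lambda(t)}\|u(0)\|_*^2+\int_0^te^{\Lambda(t)-\Lambda(s)}\|U(s)\|_{\mathcal L^3}^2\,ds,\qquad \Lambda(t)=C\int_0^t\big(1+\|U_1\|_{\mathcal L^3}^2\big).$$
The constant $C$ depends only on the structure of the system and the norms $\|u_i\|_{L^\infty(0,T;V)}$. In particular, weak solutions are unique.

*Proof.* Let $\nu=\nu_2-\nu_1$ and write $b$ for $b_u$. By (6), $b(\nu,Su)=(\nu,u-PSu)$. Testing the difference of the equations (2) with $Su$ gives
$$\frac12\frac d{dt}\|u\|_*^2+(\nu,u)=(\nu,PSu)+(uU_1+u_2U,DSu).$$
By (3), (H3) and Hölder's inequality,
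$$|(\nu,\eta)-a(u,\eta)|\le C\|u\|_Z\|\eta\|_Z\qquad\text{for all }\eta\in V.$$
The choice $\eta=PSu$ gives $|(\nu,PSu)|\le C\|u\|_1\|u\|_*$. The choice $\eta=u$, together with Ehrling's lemma for $\mathcal H^1\Subset Z\hookrightarrow W'$, gives
$$(\nu,u)\ge\|u\|_1^2-C\|u\|_Z^2\ge\tfrac12\|u\|_1^2-C\|u\|_*^2.$$
By (5), the convective term is at most $C\big(\|U_1\|_{\mathcal L^3}\|u\|_1+\|U\|_{\mathcal L^3}\big)\|u\|_*$. Young's inequality now yields
$$\frac d{dt}\|u\|_*^2\le C\big(1+\|U_1\|_{\mathcal L^3}^2\big)\|u\|_*^2+\|U\|_{\mathcal L^3}^2,$$
and Gronwall's lemma proves the estimate. For equal data we get $u=0$. Then $\nu=0$ by (3) and the density of $V$ in $H$. ∎

Theorem 5 is [1, Theorem 3.5] in an equivalent norm, stated in the form that the proof there supports. The statement in the preprint omits (H3), the summand $1$ in the exponent, and the dependence of $C$ on the velocities through the bounds on $u_i$. The argument given there needs all three.
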